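\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\def\oBP{\omega_{\mathrm{BP}}}
\def\Pl{P_{\mathrm{leaf}}}
\def\cE{\mathcal{E}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Phonons and saddles in three dimensions: an exact solution with
a diverging Boson peak}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

{\bf Glasses have more low-frequency vibrations than Debye's theory
predicts. The surplus appears as the Boson peak in
$g(\omega)/\omega^2$, where $g$ is the vibrational density of states.
Grigera, Mart\'\i n-Mayor, Parisi and Verrocchio\cite{GMPV} proposed
that the peak announces a transition in the energy landscape, from
minima that carry phonons to saddles that do not. At the transition
its height would diverge, and $g\propto\omega^\gamma$ with a universal
$\gamma\approx3/2$. This picture has rested on approximate
resummations\cite{ERMT} and on simulations. Here we solve, without
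approximation, a family of three-dimensional anharmonic solids with
short-range disorder that pass sharply from a minimum to saddles. The
Hessian at the minimum is described exactly by a uniform spanning
tree. We find which bond potentials make the peak diverge as a power,
and obtain the sound velocity, the critical exponents and the full
scaling function. In a limiting case the saddle phase is solved as
well, and has no phonons. The exponent is not universal: every value
$1\le\gamma<2$ occurs, and a sum rule excludes smaller ones.}

The vibrational density of states (VDOS) of a glass is the spectrum of
the Hessian at a minimum of the potential energy, or inherent
structure. Ref.~\onlinecite{GMPV} argued that at a distance $\Delta$,
in any control parameter, from the point where minima give way to
saddles,
\begin{equation}
g(\omega,\Delta)=\omega^{\gamma}h(\omega\Delta^{-\rho}).
\label{law}
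\end{equation}
The Boson peak (BP) then lies at $\oBP\propto\Delta^\rho$ and has
height $\propto\Delta^{-\beta}$, with $\beta=\rho(2-\gamma)$. A partial
resummation of Euclidean random matrix theory\cite{ERMT} gave $\rho=1$
and $\gamma=3/2$. The true three-dimensional exponents were expected
to be universal, and were left open.

Later work has not settled whether such a critical point exists.
Effective-medium theories\cite{EMT} at fixed connectivity, and
infinite-dimensional models,\cite{Franz} give $g\propto\omega^2$ at
the instability, so that $g/\omega^2$ stays finite. The Euclidean
resummation has been improved,\cite{Vogel} but remains approximate.
Fully connected anharmonic oscillators have a critical VDOS that is
quadratic or steeper,\cite{KHGPS} with an exponent that can depend on
the disorder,\cite{PLD} but they have no phonons. Pinned elastic
lattices have been solved when the displacement has infinitely many
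components.\cite{FLD} Simulations, for their part, point to the
importance of localized modes, both in minima\cite{LB} and in
saddles.\cite{CNB} To our knowledge, eq.~(\ref{law}) with $\gamma<2$
has not been derived from any short-range Hamiltonian in three
dimensions.

We shall work with $N(\omega)=\int_0^\omega g$, the mean number of
modes per site below $\omega$ in the infinite system. The ratio
$3N/\omega^3$ is a weighted average of $g/\omega^2$ over lower
frequencies. Its divergence therefore implies that of the BP as usually
defined.

Consider $n$ unit masses on a periodic cubic lattice of even side, with
scalar displacements $u_i$. Let $\nabla_bu$ be the difference of $u$
across the bond $b$, and let
\begin{equation}
H(u)=\sum_b\Big[\frac{\mu}{2}(\nabla_bu)^2+V(\nabla_bu+\phi_b)\Big],
\qquad \mu>0 .
\label{H}
\end{equation}
Here $V$ is any non-constant function of period one with a Lipschitz
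derivative, and the phases $\phi_b$ are independent and uniform. $H$ is
invariant under uniform translations, which we remove by taking $u$ of
zero mean. The Hessian is $M=\nabla^TK\nabla$, with bond stiffnesses
$K_b=\mu+V''(\nabla_bu+\phi_b)$. We write $L=\nabla^T\nabla$, and
$G(z)\simeq1/4\pi|z|$ for the kernel of $L^{-1}$ on $\Z^3$. Set
\begin{equation}
J=-\mathop{\rm ess\,inf}V'',\qquad \Delta=\mu-J,\qquad
K=\Delta+\xi,\qquad \xi=V''+J\ge0 .
\end{equation}
The control parameter $\Delta$ is varied through $\mu$. We denote by
$P_0$ and $\langle\cdot\rangle_0$ the {\em bare} distribution, in
which the arguments of $V''$ are independent and uniform. Thus
$\langle\xi\rangle_0=J$ and $\langle K\rangle_0=\mu$. The critical
behaviour depends on the exponent $a\ge0$ in
\begin{equation}
P_0(\xi\le t)\simeq p\,t^{a}\qquad(t\to0),\qquad p>0 .
\label{tail}
\end{equation}
Any $a>0$ is realized by $\xi(y)\propto|\sin\pi y|^{1/a}$. A piecewise
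parabolic $V$ has $a=0$, with $p=P_0(\xi=0)$.

The solution involves the uniform spanning tree $T$. As $n\to\infty$ it
converges locally to a stationary, mixing random tree spanning $\Z^3$,
in which each site $i$ has exactly one path to infinity.\cite{UST}
Removing the first bond $b_i$ of that path detaches a finite set $C_i$,
the {\em branch} of $i$. We write $C=C_0$, $\partial C$ for the set of
lattice bonds leaving $C$, and $\Pl>0$ for the probability that
$C=\{0\}$. The letter $c$ stands for positive constants. Our results
are the following.

(i) {\em There is a sharp transition at $\Delta=0$.} For $\Delta\ge0$
there is almost surely a single stationary point, a minimum. For each
$\Delta<0$ the mean number of stationary points is at least $e^{cn}$.
Their mean number of unstable modes is at least $cn$, provided that
the negative values of $K$ are not concentrated on a single number
(this is automatic if $a>0$). Averages over stationary points give
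equal weight to each point of each sample. For $\Delta\ge0$ this is
the ordinary quenched average, written $\langle\cdot\rangle$.

(ii) {\em For $\Delta>0$ there are phonons, of velocity exactly
$\sqrt\mu$.} As $k\to0$, the spectral weight of a plane wave of wave
vector $k$ concentrates at $\omega^2/k^2=\mu$. Moreover
\begin{equation}
N(\omega)\simeq\frac{\omega^3}{6\pi^2\mu^{3/2}}\quad(\omega\to0),
\qquad\qquad
\int\frac{dN(\omega)}{\omega^2}=\frac{G(0)}{\mu}.
\label{debye}
\end{equation}

(iii) {\em The divergence of the peak is limited.} For every $V$ and
$\omega$, with $c$ an absolute constant,
\begin{equation}
N(\omega)\le\frac{G(0)}{\mu}\,\omega^2,\qquad\qquad
N(\omega)\le\frac{c\,\omega^3}{\mu\sqrt\Delta}\quad(\Delta>0).
\label{bounds}
\end{equation}
The first bound also holds for the ground state when $\Delta<0$. It
rules out a scaling law (\ref{law}) with $\gamma<1$.

(iv) {\em For $0\le a<1/12$ the scaling law holds.} At every continuity
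point of $\Phi$,
\begin{equation}
\lim_{\Delta\to0^+}\frac{N(x\sqrt\Delta)}{\Delta^{1+6a}}=\Phi(x)=
\begin{cases}
J^{-1}\big\langle p^{|\partial C|}\,
{\bf 1}[\,|\partial C|\le x^2|C|\,]\big\rangle, & a=0,\\[4pt]
B\,(x^2-6)_+^{6a}\,(1+ax^2), & a>0,
\end{cases}
\label{Phi}
\end{equation}
where $B=\Pl\,p^6\,\Gamma(1+a)^6/[J\,\Gamma(2+6a)]$. This is the
integrated form of eq.~(\ref{law}), with
\begin{equation}
\rho=\tfrac12,\qquad \gamma=1+12a,\qquad \beta=\tfrac12-6a .
\label{exponents}
\end{equation}
The function $\Phi(x)/x^3$ vanishes as $x\to0$ and as $x\to\infty$, so
there is a peak at $\oBP\propto\Delta^{1/2}$. Also
$\sup_\omega N/\omega^3$ lies between two constant multiples of
$\Delta^{-\beta}$. If $a>0$, then at $\Delta=0$ one has
$N(\omega)\simeq aB\,\omega^{\gamma+1}$. For $a>1/12$, in contrast,
$\sup_\omega N/\omega^3$ stays bounded as $\Delta\to0$, and for
$a=1/12$ it grows at most logarithmically.

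(v) {\em With sharp kinks, the saddle phase has no phonons.} Let
$\xi=\kappa$ on a fraction $J/\kappa$ of the period and $\xi=0$
elsewhere, and send $\kappa\to\infty$ before $n\to\infty$. For
$\Delta>0$, statements (ii)--(iv) remain true, with $a=0$ and $p=1$.
For $-J<\Delta<0$ every finite eigenvalue of the Hessian is negative.
The mean number of stationary points and the density of unstable modes
are then
\begin{equation}
\Big(\frac{J+|\Delta|}{J-|\Delta|}\Big)^{n-1}
\qquad\mbox{and}\qquad \frac{|\Delta|}{J+|\Delta|}.
\label{saddles}
\end{equation}

We now prove these statements, beginning with the distribution of the
Hessian. Put $y_b=\nabla_bu+\phi_b$ modulo one. Force balance reads
$u=-(\mu L)^{-1}\nabla^TV'(y)$. The stationary points therefore
correspond one to one to the solutions $y$ of
\[
\phi=y+\nabla(\mu L)^{-1}\nabla^TV'(y)\pmod 1 .
\]
The right side is a Lipschitz map of the $3n$-dimensional torus to
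itself. By $\det(1+XY)=\det(1+YX)$, its Jacobian is
$\det M/\det(\mu L)$. Changing variables from $\phi$ to $y$ (the area
formula) gives, for any bounded function $O$ of the stiffnesses,
\begin{equation}
\overline{\sum_{\rm stationary\ points}O(K)}
=\frac{\langle\,|\det M|\,O(K)\rangle_0}{\det(\mu L)},
\label{KR}
\end{equation}
where the bar averages over the phases. The area formula also shows
that, for almost all phases, the Hessian exists and is invertible at
every stationary point. This step is the Kac--Rice argument, familiar
from random-field systems\cite{PS} and pinned elastic lines.\cite{FLRT}

Kirchhoff's theorem expresses the determinant as a sum over spanning
trees, $\det M=n\sum_T\prod_{b\in T}K_b$. For $\Delta\ge0$ the energy
is convex, so the stationary point is unique, and no term of the sum is
negative. The stiffnesses at the minimum thus have the law
\begin{equation}
dP(K)=\frac{1}{\#\{T\}}\sum_T\prod_{b\in T}\frac{K_b}{\mu}\;dP_0(K).
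\label{tree}
\end{equation}
In words, one draws a uniform spanning tree and then independent
stiffnesses, with the bare law off the tree and the bare law weighted
by $K/\mu$ on it. As $n\to\infty$ this defines a stationary ergodic
field on $\Z^3$. Hence $N$ exists, and may equally be computed in large
boxes with $u=0$ outside.\cite{PF} (Since $N$ is monotone, it suffices
to argue at its continuity points.)

For any fixed matrix $X$, $\det(M+X)$ is affine in each $K_b$, so that
$\langle\det(M+X)\rangle_0=\det(\mu L+X)$. The term of first order in
$X$ gives
\begin{equation}
\langle M^{-1}\rangle=(\mu L)^{-1}\qquad(\Delta>0),
\label{ward}
\end{equation}
an instance of statistical tilt symmetry.\cite{SVBO}

To complete (i), let $\Delta<0$. Regard $\det M$ as a function $D$ of
the six stiffnesses at one site. It is affine in each of them, and
$D(0)=0$. Suppose that $D$ has one sign almost surely. It then has that
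sign on the whole box $[\Delta,K_{\max}]^6$, where $K_{\max}>0$ is the
top of the support. The value $D(0)=0$ is an average, with positive
weights, of the values at the corners, so $D$ vanishes identically.
These polynomials form a finite-dimensional space, and compactness
gives
\[
\langle|D|\rangle_0\ge(1+c)\,|\langle D\rangle_0|
\]
for all of them. Averaging $D$ sets the six stiffnesses to $\mu$.
Repeating at the $n/2$ even sites, which share no bonds, we find that
(\ref{KR}) with $O=1$ is at least $(1+c)^{n/2}$.

Under the proviso in (i), $\langle|D|\,{\bf 1}[\mbox{all six }
K_b<0]\rangle_0$ is a norm on the same space. It is therefore at least
$c\langle|D|\rangle_0$. In the ensemble (\ref{KR}), each site thus has
six negative bonds with probability at least $c$. The Hessian is
negative definite on the displacements supported on such even sites,
which proves (i).

For (ii), let $q_\tau(j)$ be the matrix element of $e^{-\tau M}$
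between $0$ and $j$. It is the law at time $\tau$ of a random walk with
jump rates $K_b$. Since $M\ge\Delta L$, Nash's inequality\cite{Nash}
gives $q_\tau\le c\tau^{-3/2}$ on $\Z^3$, and
$|q_\tau-1/n|\le c\tau^{-3/2}$ on the periodic lattice. Here $c$ depends
on $\Delta$ but not on $n$. We may therefore pass to the limit in
(\ref{ward}):
\begin{equation}
\int_0^\infty\langle q_\tau(j)\rangle\,d\tau=G(j)/\mu .
\label{green}
\end{equation}
At $j=0$ this is the sum rule in (\ref{debye}).

We use the following central limit theorem.\cite{KV} Let a walk have
symmetric, irreducible, stationary and ergodic rates $r_{ij}$, with
$\langle\sum_jr_{0j}|j|^2\rangle<\infty$. Then the law of its position
divided by $\sqrt\tau$ converges, in probability over the disorder, to
a centred Gaussian of non-random covariance. In our case cubic symmetry
makes the covariance a scalar $2A$, and $A>0$ by the Nash bound. Sum
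(\ref{green}) over $|j|\le R$ and put $\tau=sR^2$. The summed integrand
is at most $\min(1,cs^{-3/2})$. By dominated convergence the left side
is asymptotic to $R^2/2A$, while the right side is asymptotic to
$R^2/2\mu$. Hence $A=\mu$.

It follows that $\langle\sum_je^{ik\cdot j}q_{s/k^2}(j)\rangle\to
e^{-\mu s}$. This is the Laplace transform, in $\omega^2/k^2$, of the
spectral weight of a plane wave, which therefore concentrates at $\mu$.
Next,
\[
\Delta\|\nabla q_\tau\|^2\le q_\tau\cdot Mq_\tau\le
q_\tau(0)/\tau\le c\tau^{-5/2}.
\]
The rescaled densities are thus tight and bounded, with gradients
bounded in $L^2$. By Rellich's theorem they converge in $L^2$. This
gives $\langle q_{2\tau}(0)\rangle=\langle\|q_\tau\|^2\rangle\simeq
(8\pi\mu\tau)^{-3/2}$. Since $\langle q_\tau(0)\rangle=\int
e^{-\tau\omega^2}dN$, Karamata's Tauberian theorem yields the Debye law
in (\ref{debye}).

For (iii), let $\Delta$ have either sign and define the convex function
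$W(f)=\max_u[f\cdot u-H(u)]$. Shifting $u$ by $(\mu L)^{-1}f$ only
shifts the phases, so
$\overline{W(f)}=\overline{W(0)}+\frac12f\cdot(\mu L)^{-1}f$. The
non-negative quantity $[W(sf)+W(-sf)-2W(0)]/s^2$ therefore has mean
$f\cdot(\mu L)^{-1}f$. Take the trial configurations $u^*\pm sM^{-1}f$
around the ground state $u^*$. They show that its lower limit as
$s\to0$ is at least $f\cdot M^{-1}f$. Fatou's lemma gives
$\overline{M^{-1}}\le(\mu L)^{-1}$, and the trace of this inequality
gives the first bound.

For the second bound, $Y=L^{1/2}M^{-1}L^{1/2}$ satisfies
$0\le Y\le1/\Delta$ and $\langle Y\rangle=1/\mu$. The matrix $M^{-1}$
has the same spectrum as $Y^{1/2}L^{-1}Y^{1/2}$. Split $L^{-1}$ at the
eigenvalue $L=2\omega^2/\Delta$. The short waves contribute an operator
of norm at most $1/2\omega^2$. The long waves contribute a positive
operator of mean trace at most $c\,\omega/(\mu\sqrt\Delta)$ per site.
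The density of eigenvalues of $M^{-1}$ above $1/\omega^2$ is at most
$2\omega^2$ times this trace, as claimed.

The proof of (iv) rests on a counting inequality. We work in a large
box, count per site and drop surface terms. Let
$\cE(u)=\sum_bK_b(\nabla_bu)^2$. Take a family of finite, mutually
non-adjacent sets $S$, and put
$\lambda_S=|S|^{-1}\sum_{b\in\partial S}K_b$. Let $\nu(\lambda)$ be the
density of those with $\lambda_S\le\lambda$. Decompose $u$ linearly as
$u=v+\sum_Ss_S{\bf 1}_S$. Suppose that, after imposing $\sigma$ linear
constraints per site,
\begin{equation}
\lambda\|v\|^2\le\epsilon^2\cE(u),\qquad
\sum_S\sum_{b\in\partial S}K_b(\nabla_bv)^2\le\epsilon^2\cE(u),
\label{cond}
\end{equation}
with $\epsilon<1$. Then, for any
$\lambda'>\lambda(1+\epsilon)^2/(1-\epsilon)^2$,
\begin{equation}
\nu(\lambda)\le N(\sqrt\lambda)\le\nu(\lambda')+\sigma .
\label{count}
\end{equation}
The lower bound follows by using the ${\bf 1}_S$ as trial functions.
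For the upper bound, impose also $s_S=0$ whenever
$\lambda_S\le\lambda'$. The triangle inequality and the second
condition give $\lambda'\sum_S|S|s_S^2\le(1+\epsilon)^2\cE$. With the
first condition, for $u\ne0$,
\[
\sqrt\lambda\,\|u\|\le
\big[\epsilon+(1+\epsilon)\sqrt{\lambda/\lambda'}\,\big]\sqrt\cE
<\sqrt\cE ,
\]
and the min-max principle gives (\ref{count}).

Take first $a=0$ and $\lambda=x^2\Delta$. With $\delta=\Delta/\mu$, the
weight of a tree bond is $K/\mu=\delta+(1-\delta)\xi/J$. The field
$\xi$ can therefore be generated in two steps. Draw $T$ and the
critical field $\tilde\xi$, given by (\ref{tree}) at $\Delta=0$, which
is positive on $T$. Then {\em cut} each tree bond with probability
$\delta$, which means resampling its $\xi$ from $P_0$. Let $\tilde N$
be the integrated VDOS of $\tilde M=\nabla^T\tilde\xi\nabla$. The sum
rule and Fatou's lemma give $\int\omega^{-2}d\tilde N<\infty$, so that
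$\tilde N(\omega)=o(\omega^2)$.

If $b_i$ is cut and $\xi=0$ on all of $\partial C_i$, we say that $C_i$
is {\em released}. Since $b_i$ is the only tree bond in $\partial C_i$,
this has probability $\delta p^{|\partial C_i|}$ given $T$, and then
$\lambda_{C_i}=\Delta|\partial C_i|/|C_i|$. If $b_i$ is cut and $C_i$
is not released, some bond of $\partial C_i$ has $\xi>0$. That bond,
together with tree bonds outside $\partial C_i$, forms a path joining
the ends of $b_i$.

Call a cut {\em regular} if there is no other cut within distance $4R$
and one of the following holds: it releases a branch lying within
distance $R$, or its ends are joined within distance $R$ by a path with
$\xi\ge1/R$. Branches and paths are finite, so the fraction of
irregular cuts vanishes when $\Delta\to0$ and then $R\to\infty$.

As the sets $S$ take the branches released by regular cuts. Choose
$s_S$ so that $\nabla v=0$ on the cut bond, and impose $\nabla_bu=0$ on
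the irregular cuts. Then
\[
v\cdot\tilde Mv\le c_R\,\cE(u).
\]
Indeed, the bonds of $\partial S$ and the irregular cuts contribute
nothing to the left side. Each remaining cut is bounded by
Cauchy--Schwarz along its path. On all other bonds
$\nabla_bv=\nabla_bu$ and $\tilde\xi_b\le K_b$. Now require $v$ to be
orthogonal to the modes of $\tilde M$ with eigenvalue at most
$\Lambda\Delta$. For fixed $\Lambda$ this takes $o(\Delta)$ constraints
per site, and gives $\Delta\|v\|^2\le c_R\cE/\Lambda$. Since
$K_b=\Delta$ on $\partial S$ and $\|\nabla v\|^2\le12\|v\|^2$, both
conditions (\ref{cond}) hold for large $\Lambda$. Divide (\ref{count})
by $\Delta$, and let $\Delta\to0$, $R\to\infty$ and $\epsilon\to0$ in
this order. The result is the first line of (\ref{Phi}).

This $\Phi$ is constant for $x^2\ge6$. To bound it at small $x$, take a
box whose exterior is merged into one root. By Kirchhoff's formula, its
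Green function $G_{\rm box}(0,z)$ is the number of two-component
spanning forests with $0$ and $z$ in the rootless component, divided by
the number of spanning trees. A forest with rootless component $S$
arises from $|\partial S|$ trees by deleting a bond. Hence
$G_{\rm box}(0,z)=\langle\sum_i{\bf 1}[0,z\in C_i]/|\partial
C_i|\rangle$. Fatou's lemma and stationarity then give
\[
\big\langle\,|C\cap(C+z)|\,/\,|\partial C|\,\big\rangle\le G(z).
\]
Take $z$ along an axis, with $|z|=\lfloor1/2x^2\rfloor$. Since
$|C\setminus(C+z)|\le|z||\partial C|$, the ratio being averaged is at
least $1/2x^2$ whenever $|\partial C|\le x^2|C|$. Therefore
$J\Phi(x)\le2x^2G(z)\le cx^4$. Together with the second bound in
(\ref{bounds}), this proves (iv) for $a=0$.

Now let $a>0$. By (\ref{tail}) and (\ref{tree}), given $T$, a bond has
$K_b\le t\le\mu$ with probability at most $ct^a$ off the tree and
$ct^{1+a}$ on it, independently of the other bonds. Every finite set
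$S$ has a tree bond in its boundary. So all of $\partial S$ has
$K_b\le t$ with probability $O(t^{1+a|\partial S|})$.

Fix an integer $R$ with $aR\ge1+10a$. Let $w_b$ be the largest number
such that the ends of $b$ are joined by a path with $K\ge w_b$, inside
the cube of radius $R$ centred on its first end. Then $w_b\ge\Delta$,
and Cauchy--Schwarz along the paths gives
\begin{equation}
\sum_bw_b(\nabla_bu)^2\le c_R\,\cE(u).
\label{paths}
\end{equation}
If $w_b\le t$, the two ends lie in different clusters of the bonds of
the cube with $K>t$. There are three possibilities. One cluster may be
a single site, which has probability $O(t^{1+6a})$. One cluster may be
larger and miss the surface of the cube; it then has at least ten
boundary bonds, which has probability $O(t^{1+10a})$. Or both clusters
reach the surface. Each of the $R$ concentric cubic shells then meets
both and, being connected, contains a bond with $K\le t$; this has
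probability $O(t^{aR})$. Thus
\begin{equation}
P(w_b\le t)\le c\,t^{1+6a},
\label{wtail}
\end{equation}
uniformly for $0\le\Delta\le1$.

The lattice Cwikel--Lieb--Rozenblum inequality\cite{RS} states that,
for finitely supported $U\ge0$ on $\Z^3$, the operator
$U^{1/2}L^{-1}U^{1/2}$ has at most $c\sum_iU_i^{3/2}$ eigenvalues
$\ge1$. Write $\|v\|^2=\sum_\alpha\nabla_\alpha v\cdot
L^{-1}\nabla_\alpha v$, the sum running over the three axes, and apply
the inequality to $w^{1/2}\nabla_\alpha v$ with $U=\lambda/w$. It shows
that for any stationary positive weights, the form
$\sum_bw_b(\nabla_bv)^2$ has at most
\begin{equation}
c\,\lambda^{3/2}\langle w^{-3/2}\rangle
\label{clr}
\end{equation}
eigenvalues up to $\lambda$ per site. An infinite weight is allowed,
and means the constraint $\nabla_bv=0$. By (\ref{paths}),
$N/\omega^3\le c\langle w^{-3/2}\rangle$. By (\ref{wtail}) and
$w\ge\Delta$, this is $O(\Delta^{6a-1/2})$ for $a<1/12$,
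$O(\ln1/\Delta)$ for $a=1/12$, and $O(1)$ for $a>1/12$. These are the
upper bounds on the height in (iv).

To find the scaling function for $0<a<1/12$, let $\lambda\to0$ with
either $\Delta=\lambda/x^2$ or $\Delta=0$. Put $t=\Lambda\lambda$, with
$\Lambda$ large and fixed. Call a site a {\em trap} if its six bonds
have $K\le t$ and all other bonds within distance three have
$K>\sqrt t$. The traps are our sets $S$. Let $v$ equal $u$ away from
the traps, and at a trap let it take the value of $u$ at a fixed
neighbour. Any two neighbours of a trap are joined by at most four
bonds with $K>\sqrt t$. Hence
\[
\sqrt t\,\sum_S\sum_{b\in\partial S}(\nabla_bv)^2\le c\,\cE(u),
\]
which gives the second condition (\ref{cond}) for small $t$.

Impose $\nabla_bu=0$ on the bonds that have $w_b\le t$ and touch no
trap. By the three cases above, their density is $O(t^{1+6a+a/2})$.
Define $w'_b=\infty$ on these bonds, $w'_b=t$ on the bonds of traps,
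and $w'_b=w_b>t$ elsewhere. The last inequality, with (\ref{paths}) and
(\ref{wtail}), gives
\[
\sum_bw'_b(\nabla_bv)^2\le c\,\cE(u),\qquad
\langle w'^{-3/2}\rangle\le c\,t^{6a-1/2}.
\]
Apply (\ref{clr}) at the level $c\lambda/\epsilon^2$. The first
condition (\ref{cond}) then holds after
$c\,\epsilon^{-3}\Lambda^{6a-1/2}\lambda^{1+6a}$ further constraints
per site. So $\sigma/\lambda^{1+6a}$ vanishes when $\lambda\to0$ and
then $\Lambda\to\infty$.

It remains to compute $\nu$. Up to $o(\lambda^{1+6a})$, it is the
probability that the sum $m$ of the six stiffnesses at the origin is at
most $\lambda$. Trees with two or more bonds at the origin contribute
$O(\lambda^{2+6a})$. If the origin is a leaf, symmetry lets us replace
the weight $K_b/\mu$ by $m/6\mu$. Convolving (\ref{tail}) six times
gives $P_0(m\le6\Delta+s)\simeq p^6\Gamma(1+a)^6s^{6a}/\Gamma(1+6a)$.
Therefore, up to $o(\lambda^{1+6a})$,
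\[
\nu(\lambda)=\frac{\Pl}{6\mu}\,
\langle m\,{\bf 1}[m\le\lambda]\rangle_0
=B\,(\lambda-6\Delta)_+^{6a}(\Delta+a\lambda).
\]
Inserting this in (\ref{count}) and letting $\epsilon\to0$ completes
the proof of (iv).

Finally, for (v), let $F$ be the set of bonds with $\xi=\kappa$. Its
bare probability is asymptotic to $(J/\kappa)^{|F|}$. By Kirchhoff's
theorem, $\det M$ has degree $|F|$ in $\kappa$ if $F$ contains no
cycle, and lower degree otherwise. The weight of $F$ in (\ref{KR})
therefore tends to
\[
\mu^{1-n}\,J^{|F|}\,|\Delta|^{\,n-1-|F|}\;
\frac{\#\{T:T\supset F\}}{\#\{T\}} .
\]
So $F$ is a uniform spanning tree with each bond deleted with
probability $\delta=|\Delta|/(J+|\Delta|)$, and the total weight is
$[(J+|\Delta|)/\mu]^{n-1}$. In the limit $|F|$ eigenvalues go to
$+\infty$. The others, of density $\delta$, tend to those of the form
$\Delta\|\nabla u\|^2$ on functions constant on each cluster of $F$.
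All of them have the sign of $\Delta$. This proves (\ref{saddles}) and
the absence of phonons for $\Delta<0$.

For $\Delta>0$, eq.~(\ref{ward}) and the bound $0\le Y\le1/\Delta$
survive the limit, and with them (\ref{bounds}). Cluster diameters have
exponential tails, because at most $(2r+1)^3$ sites lie at tree
distance $r$ from the origin and each path survives with probability
$(1-\delta)^r$. Consider the walk that jumps from a site of a cluster
$S$ to a site of another cluster $S'$ at rate
$\Delta\,e(S,S')/(|S||S'|)$, where $e$ counts the bonds between them.
It satisfies the hypotheses of the central limit theorem. Its law is
$q_\tau$, apart from the event that no jump has occurred, whose
probability tends to zero. The Nash and gradient bounds are unchanged,
so the proof of (ii) applies. As for (\ref{Phi}), the indicators of the
branches released by regular cuts are orthogonal, both in norm and in
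energy. They span all but an arbitrarily small fraction of the finite
modes. Interlacing of eigenvalues gives (\ref{Phi}) with $p=1$, and the
bound on $\Phi$ at small $x$ holds as before.

The solution extends to landscapes with many valleys. Let $V'$ also
have finitely many downward jumps, of total size $s$ per period. The
mean stiffness becomes $\bar\mu=\mu+s$. A minimum cannot sit on such a
cusp, and for $\Delta>0$ every stationary point off the cusps is a
minimum. Equation (\ref{KR}), applied on each smooth piece, gives
$(\bar\mu/\mu)^{n-1}$ inherent structures on average. Their Hessians
have the law (\ref{tree}) with $\bar\mu$ in place of $\mu$. Statements
(ii) and (iv) thus hold for this ensemble, with $\mu$ replaced by
$\bar\mu$ and $J$ by $\langle\xi\rangle_0$.

Two of the ingredients have close precedents. Spanning trees are known
to appear in the depinning of charge-density waves.\cite{CDW}
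Single-site traps and path comparisons have been used for {\em
independent} springs with the tail (\ref{tail}), where the threshold
for anomalous spectra is $a=1/4$.\cite{BKM,Flegel} At a minimum of the
energy the springs are correlated. The tree costs each loosely bound
cluster one more power of its stiffness. This moves the threshold to
$1/12$ and keeps $\gamma$ from falling below one.

Our results confirm the existence of the critical point proposed in
ref.~\onlinecite{GMPV}, and revise two of its features. The value
$\gamma=3/2$ does occur, for the analytic potential with
$\xi\propto\sin^{24}\pi y$, but as one point of a continuum. Also, the
behaviour $h(x)\sim x^{2-\gamma}$ assumed there at small $x$ would make
the Debye coefficient diverge along with the peak. Here that
coefficient has a finite limit, and the peak outgrows it by a factor
$\Delta^{-\beta}$.

The model has scalar displacements and quenched lattice disorder, and
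its control parameter is a coupling rather than a quench temperature.
We therefore make no claim about the exponents of soft spheres. The
statements on saddles are annealed averages, and the absence of phonons
is proved only in the limit of sharp kinks. The peak comes from loosely
bound clusters, a mechanism different from the hybridization of
ref.~\onlinecite{ERMT}. It diverges only if the curvature of $V$ is
very flat near its lowest value, and stays bounded for a cosine
($a=1/2$).

To summarize, a short-range landscape in three dimensions can have a
sharp phonon-saddle transition with a diverging Boson peak. For the
family (\ref{H}) the minima are described by uniform spanning trees,
the sound velocity is $\sqrt\mu$ up to the transition, and the peak
obeys the scaling law with the exact function (\ref{Phi}) and exponents
(\ref{exponents}). These exponents fill the whole range
$1\le\gamma<2$ that the sum rule allows for a diverging peak.

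\end{document}
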